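\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Standard fact}

\title[Translation of $W$-algebras by a gauge transformation]
{Translation of $W$-algebras by a gauge transformation:\\
a short proof of the Arakawa--Creutzig--Feigin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arakawa, Creutzig and Feigin proved that quantum Drinfeld--Sokolov reduction
commutes with tensoring by an integrable affine vertex algebra. We give a short,
elementary proof of the full theorem. The two BRST differentials differ by a
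Maurer--Cartan element of a nilpotent differential graded Lie algebra with
$H^1=0$, so a finite product of exponentials conjugates one into the other.
The only property of the integrable algebra that we use is that its root
currents are nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $f\in\g$ a nilpotent element with a good
grading, and $k\in\C$. Let $H_f^\bullet$ denote quantum Drinfeld--Sokolov reduction.
Write $V^k(\g)$ and $L_k(\g)$ for the universal and the simple affine vertex
algebra. No grading or finiteness condition is imposed on modules.

\begin{theorem}[{\cite[Theorem 1]{ACF}}]\label{main}
Let $V$ be a vertex algebra with a homomorphism $V^k(\g)\to V$, and let
$L=L_\ell(\g)$ with $\ell\in\Z_{\ge0}$. There is an isomorphism of graded vertex
algebras
\[
H_f^\bullet(V\otimes L)\cong H_f^\bullet(V)\otimes L,
\]
where the reduction on the left is taken for the diagonal action. For every
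$V$-module $M$ and every $L$-module $N$ there is an isomorphism
\[
H_f^\bullet(M\otimes N)\cong H_f^\bullet(M)\otimes N
\]
of graded modules over these algebras.
\end{theorem}

\subsection*{Previous work}
The case $\g=\mathfrak{sl}_2$, $\ell=1$ is due to Bershtein, Feigin and Litvinov
\cite{BFL}. The general case is due to Arakawa, Creutzig and Feigin \cite{ACF},
and theirs is the only general proof I know. See \cite{CDN} for a recent application.

The proof in \cite{ACF} splits the diagonal BRST complex as a tensor product.
It shows that one factor has finite-dimensional weight spaces, using Li's
$\Delta$-operator and the fact that $L$ is rational and lisse. It then computes
the cohomology of this factor by a spectral sequence, and so lifts a Cartan current
of $L$ to a cocycle. Matching the eigenvectors of the current with those of its lift
gives an automorphism of the factor. Semisimplicity arguments extend the
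automorphism to the whole complex and to modules, and a further eigenvalue argument
shows that it intertwines the differentials.

\subsection*{What is new}
Our proof has two steps. A count of modes shows that certain zero modes are
locally nilpotent on all modules (Section~\ref{s:nil}). A finite induction then
uses their exponentials to remove the difference between the two differentials
(Section~\ref{s:gauge}). This has the following advantages.
\begin{enumerate}
\item The diagonal complex is never decomposed, and its cohomology is never computed.
\item The exponential of a zero mode automatically respects all products and module
actions. So no automorphism has to be built from eigenvectors or extended, and all
$V$, $M$, $N$ are treated at once.
\item Rationality, the lisse property and twisted modules are not used.
We need only that, for some $s\ge1$,
\begin{equation}\label{nilp}
\bigl((x_\alpha)_{(-1)}\bigr)^s\vac=0\ \text{ in $L$ for all root vectors }
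x_\alpha\in\n:=\g_{>0}.
\end{equation}
This holds in $L_\ell(\g)$ because real root vectors act locally nilpotently on
integrable modules \cite{Kac}.
\end{enumerate}
We therefore prove more. Let $V(\n)\subset V^k(\g)$ be the subalgebra generated by
$\n$; it does not depend on $k$. \emph{Theorem~\ref{main} holds for every vertex
algebra $L$ with a homomorphism $V(\n)\to L$ satisfying \eqref{nilp}.} Examples are
the vacuum principal subspaces of \cite{FS}, which have no Cartan current to lift.

From \cite{ACF} I keep the idea of comparing two differentials on one space, and the
gradings used to do so. Like \cite{ACF}, I use the standard positively graded
subcomplex that computes the universal $W$-algebra \cite{dBT,FBZ,KW}.
Its vanishing property does not involve $L$, and the appendix recalls the short
proof. The induction in Lemma~\ref{gauge} is the usual one of deformation theory
\cite{GM}. Maurer--Cartan equations for modes of vertex algebras appear, for
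example, in \cite{Li}.

\section{Setting}\label{s:set}

\subsection*{The BRST complex}
We follow \cite{KRW,KW}. The grading $\g=\bigoplus_{j\in\frac12\Z}\g_j$ is good
if $f\in\g_{-1}$ and $[f,\g_j]=\g_{j-1}$ for $j\le\frac12$. Fix a Cartan subalgebra
in $\g_0$ and a basis of root vectors $x_\alpha\in\g_{j_\alpha}$ of $\n$, with
structure constants $c_{\alpha\beta}^\gamma$. Let $\Lambda$ be the system of odd
free fields $\psi_\alpha,\psi^\alpha$, and $F$ the system of even free fields
$\Phi_\alpha$ (for $j_\alpha=\frac12$), with
\[
\psi_\alpha(z)\psi^\beta(w)\sim\frac{\delta_{\alpha\beta}}{z-w},\qquad
\Phi_\alpha(z)\Phi_\beta(w)\sim\frac{(f|[x_\alpha,x_\beta])}{z-w}.
\]
For a $V(\n)$-module $M$, the space $H_f^\bullet(M)$ is the cohomology of
$C(M)=M\otimes F\otimes\Lambda$ with differential $d=Q_{(0)}$, where
\[
Q=\sum_\alpha\bigl(x_\alpha+(f|x_\alpha)\bigr)\psi^\alpha
+\sum_{j_\alpha=1/2}\Phi_\alpha\psi^\alpha
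-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}^\gamma\,
\psi^\alpha\psi^\beta\psi_\gamma .
\]
The cohomological \emph{degree} is the eigenvalue of the zero mode of the ghost
current $\sum_\alpha{:}\psi^\alpha\psi_\alpha{:}$. The vertex superalgebra
$K=C(V^k(\g))$ is also graded by \emph{weight}:
\[
\wt x=1-j\ \ (x\in\g_j),\qquad \wt\psi_\alpha=1-j_\alpha,\qquad
\wt\psi^\alpha=j_\alpha,\qquad \wt\Phi_\alpha=\tfrac12 .
\]
A mode $a_{(n)}$ has weight $\wt a-n-1$. The translation operator $T$ has weight $1$.
Since $\wt Q=1$, the differential $d$ preserves weight.

For $v\in\g_{\le0}$ put
$J^v=v+\sum_{\alpha,\beta}c^\alpha_\beta(v)\,{:}\psi_\alpha\psi^\beta{:}$, where
$[v,x_\beta]\equiv\sum_\alpha c^\alpha_\beta(v)x_\alpha$ modulo $\g_{\le0}$.
Let $B\subset K$ be the subalgebra generated by the $J^v$, $\Phi_\alpha$ and
$\psi^\alpha$.

\begin{fact}[{\cite[Section 4]{KW}}; see the appendix]
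$B$ has only nonnegative weights, $dB\subset B$, and $H^i(B,d)=0$ for $i>0$.
\end{fact}

\subsection*{The two differentials}
Fix $s$, and let $P$ be the quotient of $V(\n)$ by the ideal generated by the vectors
$((x_\alpha)_{(-1)})^s\vac$. Condition \eqref{nilp} says that $V(\n)\to L$ factors
through $P$. Grade $P$ by weight and by \emph{charge}, giving $x_\alpha$ weight
$1-j_\alpha$ and charge $j_\alpha$. Give $K$ charge $0$ and $P$ degree $0$.
The element
\[
q=\sum_\alpha\psi^\alpha\otimes x_\alpha\in B\otimes P
\]
has degree $1$ and weight $1$, and all its terms have positive charge.
For a $V^k(\g)$-module $M$ and a $P$-module $N$, the definitions give
\begin{equation}\label{two}
\begin{aligned}
H_f^\bullet(M)\otimes N&=H^\bullet\bigl(C(M)\otimes N,\ d\bigr),\\
H_f^\bullet(M\otimes N)&=H^\bullet\bigl(C(M)\otimes N,\ d+q_{(0)}\bigr).
\end{aligned}
\end{equation}
Here and below $d$ acts on the first factor only.

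\section{Nilpotence}\label{s:nil}

Both $K$ and $P$ have finitely many homogeneous generators: a graded basis of $\g$
and the free fields for $K$, and the $x_\alpha$ for $P$. Call a mode of a generator
a \emph{letter}, and a formal product of letters a \emph{word}. The weight and
charge of a word are the sums over its letters.

\begin{lemma}\label{growth}
\textup{(a)} Let $u$ be a vector in a $K$-module. There is $c\ge0$ such that every
word $w$ of length $m$ with $wu\ne0$ satisfies $\wt w\ge-cm$.

\textup{(b)} Let $v$ be a vector in a $P$-module, and let $R>0$. For all large $p$,
every word $w$ of charge $p$ with $wv\neq0$ satisfies $\wt w>Rp$.
\end{lemma}

\begin{proof}
Order the letters totally, compatibly with weight. The supercommutator of two
letters is a linear combination of letters and the identity. So every word acts as a
combination of ordered words, with the smallest letters on the right, of the same
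weight and charge and no greater length. We may thus assume that $w$ is ordered.
Choose $c\ge0$ such that all letters of weight $<-c$ kill the given vector. If $w$
does not kill the vector, all its letters have weight $\ge-c$. This proves (a).

For (b), first note that each letter is locally nilpotent on a $P$-module. Indeed,
the modes of $x_\alpha(z)$ commute, and $x_\alpha(z)^s=0$. Let $A$ be the
polynomial ring in these modes modulo the annihilator of some vector. Then
$x_\alpha(z)$ is a nilpotent element of $A((z))$. Its coefficients therefore lie in
every prime ideal of $A$, so they are nilpotent.

Choose $j>0$ with all $j_\alpha\le j$, and put $t=(R+1)j$. There are finitely many
letters with weight in $[-c,t]$, and each is locally nilpotent. Hence only finitely
many ordered words in these letters fail to kill $v$. Let $b$ bound their lengths.
An ordered word $w$ of charge $p$ has at least $p/j$ letters. If $wv\ne0$, all but at
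most $b$ of them have weight $>t$, so
\[
\wt w\ \ge\ tp/j-(t+c)b\ =\ (R+1)p-(t+c)b .
\]
This exceeds $Rp$ for large $p$.
\end{proof}

\begin{corollary}\label{nil}
\textup{(a)} The charges occurring in the weight $1$ part of $B\otimes P$ are bounded.

\textup{(b)} Let $X\in K\otimes P$ have weight $1$ and charge $p>0$. Then $X_{(0)}$ is
locally nilpotent on $E\otimes N$ for every $K$-module $E$ and $P$-module $N$.
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{growth}(b) with $v=\vac$ and $R=1$, the homogeneous elements of $P$
of large charge have weight $>1$. The weights of $B$ are nonnegative.

(b) Write $X$ as a sum of normally ordered monomials in derivatives of generators,
each with at most $a$ factors from $K$. Expanding in modes shows that
$X_{(0)}^m(u\otimes v)$ is a finite linear combination of vectors $wu\otimes w'v$,
where $w$ has length at most $am$, $w'$ has charge $mp$, and $\wt w+\wt w'=0$.
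If $wu\ne0$, then $\wt w'\le cam$ by Lemma~\ref{growth}(a). For large $m$ this forces
$w'v=0$, by Lemma~\ref{growth}(b) with any fixed $R>ca/p$.
\end{proof}

\section{The gauge transformation}\label{s:gauge}

Put $D=B\otimes P$. As for any vertex superalgebra, $D/TD$ is a Lie superalgebra under
$[a,b]=a_{(0)}b$, and it acts on $D$-modules by $a\mapsto a_{(0)}$ \cite{Bor}.
Let $\fa\subset D/TD$ be the part of weight $1$ and positive charge. It is a
$d$-stable subalgebra, graded by degree and by charge. By Corollary~\ref{nil}(a), its
charges form a finite subset of $\frac12\Z_{>0}$.

\begin{lemma}\label{H1}
$H^1(\fa,d)=0$.
\end{lemma}

\begin{proof}
The operator $T$ is injective on $K\otimes P$ in every nonzero degree. Indeed, $Ta=0$
gives $a_{(n)}=0$ for all $n\ge0$. By skew-symmetry every zero mode then kills $a$,
including that of the ghost current.

The standard fact gives $H^i(D,d)=H^i(B,d)\otimes P=0$ for $i>0$. Suppose that
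$r\in D^1$ and $dr=Ta$ with $a\in D^2$. Then $T\,da=d^2r=0$, so $da=0$, and hence
$a=db$ for some $b\in D^1$. Now $d(r-Tb)=0$, so $r\in Tb+dD^0$.
Thus $H^1(D/TD)=0$, and $\fa$ is a direct summand of the complex $D/TD$.
\end{proof}

Adjoin $d$ to $\fa$ as an odd element of charge $0$, with $[d,a]=da$ and $[d,d]=0$.
For $X\in\fa^0$ the derivation $\ad X$ of $\C d\ltimes\fa$ raises charge, so it is
nilpotent and $\exp(\ad X)$ is an automorphism. Since
$d\psi^\gamma=-\frac12\sum c^\gamma_{\alpha\beta}\psi^\alpha\psi^\beta$, we have
\[
q_{(0)}q=\sum_{\alpha,\beta}\psi^\alpha\psi^\beta\otimes[x_\alpha,x_\beta]=-2\,dq .
\]
This is the Maurer--Cartan equation $[d+q,d+q]=0$.

\begin{lemma}\label{gauge}
There are $X_1,\dots,X_m\in\fa^0$, each homogeneous in charge, such that
\[
\exp(\ad X_m)\cdots\exp(\ad X_1)\,(d+q)=d .
\]
\end{lemma}

\begin{proof}
Suppose that $0\ne r\in\fa^1$ satisfies $[d+r,d+r]=0$. Let $r_p$ be its component of
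lowest charge $p$. The charge $p$ part of the equation is $2\,dr_p=0$. By
Lemma~\ref{H1}, $r_p=dX$ for some $X\in\fa^0$ of charge $p$. Then
\[
\exp(\ad X)(d+r)=d+r_p-dX+(\text{terms of charge}>p)=d+r',
\]
where $r'\in\fa^1$ has only charges $>p$, and again $[d+r',d+r']=0$. Start from $r=q$
and repeat. Since $\fa$ has finitely many charges, we reach $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be any vertex algebra with a homomorphism $V(\n)\to L$ satisfying \eqref{nilp}.
We have a homomorphism $K\otimes P\to C(V)\otimes L$. Through it,
$\C d\ltimes\fa$ acts on $C(M)\otimes N$, by $d\mapsto Q_{(0)}$ and $a\mapsto a_{(0)}$.
By Corollary~\ref{nil}(b),
\[
g=\exp\bigl((X_m)_{(0)}\bigr)\cdots\exp\bigl((X_1)_{(0)}\bigr)
\]
is a well-defined invertible operator of degree $0$ on $C(M)\otimes N$.
Conjugation by $\exp(X_{(0)})$ implements $\exp(\ad X)$, so Lemma~\ref{gauge} gives
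\begin{equation}\label{conj}
g\,(d+q_{(0)})\,g^{-1}=d .
\end{equation}
This includes the case $M=V$, $N=L$. Zero modes kill the vacuum and satisfy
$[X_{(0)},a_{(n)}]=(X_{(0)}a)_{(n)}$. Exponentiating, we get
\begin{equation}\label{mult}
g\vac=\vac,\qquad g(a_{(n)}v)=(ga)_{(n)}\,gv
\end{equation}
for all $a\in C(V)\otimes L$, $v\in C(M)\otimes N$ and $n\in\Z$.

By \eqref{conj} and \eqref{mult}, $g$ is an isomorphism of differential graded vertex
algebras
\[
\bigl(C(V)\otimes L,\ d+q_{(0)}\bigr)\longrightarrow\bigl(C(V)\otimes L,\ d\bigr),
\]
and on $C(M)\otimes N$ it is a compatible isomorphism of differential graded modules.
Take cohomology and use \eqref{two}.
\end{proof}

\section{Remarks}

(1) The elements $X_i$ do not depend on $V$, $M$ or $N$, so the isomorphisms are
natural in all three. Their zero modes preserve weight. So if $V$ is a graded quotient
of $V^k(\g)$, the isomorphism also preserves weight when the currents $x\in\g_j$ of
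$L_\ell(\g)$ are given weight $1-j$. This is the Urod grading of \cite{ACF}.

\smallskip
(2) For $\g=\mathfrak{sl}_2$ there is a closed formula at every level $\ell$.
Write $\psi,\psi^*$ for $\psi_\alpha,\psi^\alpha$, and take $s=\ell+1$. The algebra $P$
is commutative and is generated by the image $y$ of $e$, with $y^{\ell+1}=0$. We have
\[
Q+q=e\psi^*\otimes1+\psi^*\otimes(1+y).
\]
Let $J=\frac12h+{:}\psi\psi^*{:}$. For $a,b\in P$, the zero mode of $J\otimes a$ kills
$e\psi^*\otimes1$ and sends $\psi^*\otimes b$ to $-\psi^*\otimes ab$. Take
\[
X_p=\frac{(-1)^{p-1}}{p}\,J\otimes y^p\qquad(1\le p\le\ell),
\]
the terms of $J\otimes\log(1+y)$. Then $g$ sends $\psi^*\otimes b$ to
$\psi^*\otimes(1+y)^{-1}b$, so $g(Q+q)=Q$.

\smallskip
(3) Hypothesis \eqref{nilp} cannot be dropped. Take $\g=\mathfrak{sl}_2$, $k=0$, $V=\C$
and $L=V^\ell(\g)$. Then $d\psi=\vac$ in $C(V)$, so $H^\bullet_f(V)=0$. But
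$H_f^0(V\otimes L)$ is the universal $W$-algebra of level $\ell$, which is nonzero.

\appendix
\section*{Appendix: proof of the standard fact}

This is the usual argument \cite{dBT,FBZ,KW}, included for completeness.
Let $U=U^0\oplus U^1$ be the span of the generators of $B$, graded by degree. Thus
$U^0\cong\g_{\le0}\oplus\g_{1/2}$ and $U^1\cong\n^*$. We use two direct consequences of
Wick's theorem; see \cite[(2.5), (2.6), (4.3), (4.4)]{KW}.
\begin{enumerate}
\item[(i)] For $a,b\in U$, the supercommutator $[a_{(m)},b_{(n)}]$ is $c_{(m+n)}$ plus a
scalar, with $c\in U$. The scalar vanishes unless $m+n\in\{0,-1\}$.
\item[(ii)] For $a\in U$, the vector $da$ is $\bar da$ plus a linear combination of terms
$Tb$ and ${:}bc{:}$ with $b,c\in U$. Here $\bar d\,U^1=0$, and
$\bar d\colon U^0\to U^1$ is $v\mapsto\pm([f,v]\,|\,\cdot\,)$, with sign $+$ on
$\g_{\le0}$ and $-$ on $\g_{1/2}$.
\end{enumerate}
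By (ii), $dB\subset B$. By (i), $B$ is spanned by the PBW monomials in the modes
$a_{(n)}$, $n<0$, applied to $\vac$. These are linearly independent because $J^v$ is
$v$ plus ghost terms. All generators have positive weight, so $B$ has nonnegative
weights and finite-dimensional weight spaces.

Give each mode $a_{(n)}$, $a\in U$, the \emph{size} $-n-\frac12$, and let
$\mathcal F^\sigma B$ be the span of the PBW monomials of total size $\ge\sigma$.
By (i), replacing two modes by their supercommutator never lowers the size, and raises
it if both modes are negative. So a mode of size $\tau$ maps $\mathcal F^\sigma$ to
$\mathcal F^{\sigma+\tau}$, and $\gr B$ is the free supercommutative algebra on the
negative modes. By (ii), $[d,a_{(n)}]$ is $(\bar da)_{(n)}$ plus terms of larger size.
Hence $d$ preserves the filtration and induces on $\gr B$ the derivation
$a_{(n)}\mapsto(\bar da)_{(n)}$.

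The map $\bar d\colon U^0\to U^1$ is onto because the grading is good. So $\gr B$ is
the tensor product of a polynomial ring in degree $0$ and a polynomial de Rham complex.
By the Poincar\'e lemma it has no cohomology in positive degree. The filtration is
finite on each weight space, so the same is true of $B$. \qed

\end{document}
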